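\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coroll}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\mathbf d}
\newcommand{\mk}{\mathsf{M}K}
\newcommand{\mc}{\mathsf{M}R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title{Contact Structures of Arbitrary Shift on Higher Differentiable Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

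\begin{abstract}
Maglio, Tortorella and Vitagliano introduced $0$-shifted and $+1$-shifted contact structures on Lie groupoids, and proved that they are Morita invariant and equivalent to shifted symplectic Atiyah forms. We prove both theorems for every shift $m\ge0$ on every Lie $n$-groupoid, $n\le\infty$. For $1\le n<\infty$, non-trivial structures occur precisely for $m\le 2n$, and we classify them for $m=2n$. We also show that every shifted symplectic structure, integral or not, has a shifted contact prequantization, and we prove Gray stability in every shift. As a tool, we construct duals of higher vector bundles in all degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{contact form} on a manifold is a nowhere vanishing $1$-form $\theta$, with values in a line bundle $L$, whose curvature is a non-degenerate pairing on $\ker\theta$. The same datum can be packaged as a \emph{symplectic Atiyah form}: a closed, non-degenerate, $L$-valued $2$-form on the Lie algebroid $DL$ of derivations of $L$ \cite{Vi}.

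Higher differentiable stacks are presented by Lie $n$-groupoids. They carry symplectic structures of any shift $m\geq 0$ \cite{Ge,CZ,We}, the smooth counterparts of those in \cite{PTVV}. Less is known on the contact side. Maglio, Tortorella and Vitagliano \cite{MTV} treat $n=1$ and $m\in\{0,1\}$ (see also \cite{Ma}). They replace the kernel and the curvature of $\theta$ by a \emph{Morita kernel} and a \emph{Morita curvature}, prove that the resulting notion is Morita invariant, and identify it with that of a shifted symplectic Atiyah form. In Derived Algebraic Geometry, contact structures of any shift are defined through the homotopy fiber of the contact form, and are related to symplectic structures of weight one, in work of Berktav and \.Izbudak \cite{Be,IB}. This suggests the shape of the general definition, but it provides no smooth models. For instance, the curvature should take values in the dual of a higher vector bundle, and to our knowledge such duals have been constructed only for $n\le2$ \cite{Ro}.

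This paper removes the restrictions on $m$ and $n$. Our results are the following.
\begin{enumerate}
\item For all $m\ge0$ and $n\le\infty$, $m$-shifted contact structures on a Lie $n$-groupoid are equivalent to $m$-shifted symplectic Atiyah forms and are Morita invariant (Theorems \ref{theo:main} and \ref{theo:morita}). For $m\ge1$ the Morita kernel is a smooth higher vector bundle, and the Morita curvature of a contact structure maps it to its twisted dual. For $m=0$ the kernel has a term in negative degree, and we use only its fibers.
\item For $1\le n<\infty$, structures which are not gauge trivial occur if and only if $m\le2n$. For $m=2n$ they are classified by invariant bilinear forms (Theorem \ref{theo:range}). In particular, we determine all contact structures of shift $m\geq2$ on ordinary differentiable stacks (Corollary \ref{cor:stacks}).
\item It is conjectured in the introduction of \cite{MTV} that a more flexible notion of prequantization, possibly allowing the contact form to vanish, could apply to more $+1$-shifted symplectic structures. We show that \emph{every} $m$-shifted symplectic structure is prequantized by an $m$-shifted contact structure, once the circle is replaced by the stacky quotient of $\R$ by the periods (Theorem \ref{theo:preq}). Zeros, on the other hand, cannot occur when $L$ is trivial (Remark \ref{rem:zeros}).
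\item Under a properness and compactness hypothesis, smooth deformations of an $m$-shifted contact structure are trivial up to Morita equivalence (Theorem \ref{theo:gray}). This is a stacky counterpart of the Gray stability theorem for compact contact groupoids \cite{ASS}.
\end{enumerate}

Section \ref{sec:prelim} fixes the language. Section \ref{sec:vb} deals with higher vector bundles and gives a necessary and sufficient condition for the existence of their duals. Sections \ref{sec:contact}--\ref{sec:gray} prove (1)--(4) in this order. Two technical proofs are deferred to the appendices. Manifolds are Hausdorff and second countable, and dimensions and ranks are only required to be locally constant. We assume some familiarity with simplicial homotopy theory.

\section{Atiyah Forms on Higher Groupoids}\label{sec:prelim}

Let $X$ be a simplicial manifold. For $x\in X_k$ and $\alpha\colon[q]\to[k]$ we write $x\alpha\in X_q$ for the corresponding simplex, and $X(S)$ denotes the set of maps from a simplicial set $S$ to $X$. One calls $X$ a \emph{Lie $n$-groupoid} if the maps $X_k\to X(\Lambda^k_j)$ are surjective submersions, and diffeomorphisms for $k>n$. A map $Y\to X$ is a \emph{hypercover} if the maps
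\[
Y_k\to Y(\partial\Delta^k)\times_{X(\partial\Delta^k)}X_k,\qquad k\ge0,
\]
are surjective submersions. A \emph{Morita map} is a section of a hypercover followed by a hypercover. By the mapping path space factorization, these are the stalkwise weak equivalences of \cite{RZ}. We use two standard facts \cite{RZ,CZ}.
\begin{itemize}
\item[(M1)] The image of a Morita map meets every orbit. A Morita map induces quasi-isomorphisms of tangent complexes, and weak equivalences between the simplicial sets of germs of maps from $(\R^d,0)$.
\item[(M2)] If $U\subseteq X_0$ is open and meets every orbit, and $X|_U$ consists of the simplices with vertices in $U$, then $X|_U\to X$ is a Morita map.
\end{itemize}

A \emph{line bundle} $L\to X$ is a simplicial line bundle whose structure maps are isomorphisms on fibers. We use them to identify each $L_{x\alpha}$ with $L_x$. The $L$-valued forms make up complexes $\Omega^r(X_\bullet,L)$ with differential $\partial=\sum(-1)^id_i^*$. \emph{Cochains are normalized}, i.e.\ killed by the degeneracies, unless otherwise stated. The normalized cochains are the image of a natural projector homotopic to the identity, so this does not affect cohomology.

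Let $\alpha$ be a real valued form on $X_p$ and $\beta$ an $L$-valued form on $X_q$. We write $\alpha\cup\beta$ for the wedge product of their pull-backs to $X_{p+q}$ along the front and back faces. Then $\partial(\alpha\cup\beta)=\partial\alpha\cup\beta+(-1)^p\alpha\cup\partial\beta$.

\begin{lemma}\label{lem:descent}
A Morita map $f\colon Y\to X$ induces isomorphisms $H(\Omega^r(X_\bullet,L))\cong H(\Omega^r(Y_\bullet,f^*L))$. It also induces isomorphisms in hypercohomology with coefficients in any bounded below complex of sheaves on the site of manifolds.
\end{lemma}

\begin{proof}
This is the usual descent argument. Consider the site of line bundles over manifolds, with fiberwise isomorphisms and open covers. Exactness of sheaves can be tested on stalks at the origin of the trivial line bundles over the $\R^d$. Such a stalk of $L_\bullet$ is a covering of the simplicial set of germs of maps $(\R^d,0)\to X_\bullet$, and the stalk of $f^*L_\bullet$ is its pull-back. By (M1), $f$ induces a quasi-isomorphism between the complexes of free abelian sheaves generated by $f^*L_\bullet$ and by $L_\bullet$. Mapping them into an injective resolution gives invariance of hypercohomology. The same argument works on the site of manifolds. Finally, the sheaf of $L$-valued $r$-forms is fine on each manifold, so its hypercohomology is $H(\Omega^r(X_\bullet,L))$.
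\end{proof}

We recall the following from \cite[Section 2]{MTV}. The symbol $\sigma\colon DL_k\to TX_k$ is onto, and its kernel is spanned by the identity derivation $\I$. The \emph{Atiyah forms} $\Omega_D^r(L_k)=\Gamma(\wedge^r(DL_k)^*\otimes L_k)$ have a differential $d_D$, and
\[
d_D\iota_\I+\iota_\I d_D=\operatorname{id}.
\]
Pull-back along $\sigma$, which we suppress from the notation, identifies $\Omega^r(X_k,L)$ with $\ker\iota_\I$. All these operations commute with $\partial$. Hence we have a splitting of complexes
\begin{equation}\label{eq:split}
\Omega^r_D(L_\bullet)=d_D\Omega^{r-1}(X_\bullet,L)\oplus\Omega^r(X_\bullet,L).
\end{equation}

Fix a connection $\nabla$ on $L_0$ and pull it back to each $L_k$ along the zeroth vertex. Put
\[
\eta=d_0^*\nabla-d_1^*\nabla\in\Omega^1(X_1),\qquad f_\nabla\colon DL_0\to\R,\quad f_\nabla(\delta)=\delta-\nabla_{\sigma(\delta)}.
\]
Then $\partial\eta=0$, and for $\beta\in\Omega^1(X_q,L)$ we have
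\begin{equation}\label{eq:basic}
\partial f_\nabla=-\eta,\qquad \partial d^\nabla\beta=d^\nabla\partial\beta+\eta\cup\beta,\qquad d_D\beta=d^\nabla\beta+f_\nabla\cup\beta.
\end{equation}
The first identity is immediate, and the second holds because $d_0$ is the only face map that moves the zeroth vertex. The third is the formula for $d_D$ in terms of a connection from \cite[Section 2]{MTV}.

\section{Vector Bundles over Higher Groupoids}\label{sec:vb}

\subsection{Fibers and Pairings}

Following \cite{dHT}, a \emph{higher VB} over a simplicial manifold $X$ is a simplicial vector bundle $E\to X$ which is a Kan fibration of the underlying simplicial sets. If $X$ is a Lie $n$-groupoid, then $TX$ is a higher VB, and so is $DL$, its extension by the constant bundle $\R\I$.

Over the degeneracies of $x\in X_0$, $E$ restricts to a simplicial vector space $E_{x,\bullet}$. Its normalized chain complex (chains modulo degenerate ones, with $b=\sum(-1)^id_i$) is the \emph{fiber} $\E_x$. The fibers form a complex $\E$ of vector bundles on $X_0$. Those of $TX$ and $DL$ are denoted $\T_x$ and $\D_x$. We write $V[i]$ for a vector space $V$ placed in homological degree $i$.

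Given $L$, let $C_r^k(E)$ be the space of normalized sections of $\wedge^rE_k^*\otimes L_k$. With $\partial$, this is a complex $C_r(E)$. For example, $C_r(DL)=\Omega_D^r(L_\bullet)$. Composing $B\in C^m_2(E)$ with the Eilenberg--Zilber shuffle map gives a graded skew-symmetric pairing
\[
\langle B\rangle\colon\E_x\otimes\E_x\to L_x,
\]
which vanishes unless the degrees add up to $m$ \cite{Ge,CZ}. If $\partial B=0$, then $\langle B\rangle$ descends to homology, where it depends only on the class of $B$. We call such a pairing, or $B$ itself, \emph{non-degenerate at $x$} if $H_i\times H_{m-i}\to L_x$ is perfect for all $i\in\mathbb Z$, and \emph{non-degenerate} if this holds for all $x$.

The shuffle map is graded symmetric, and the Alexander--Whitney map is a left inverse to it. Hence, for fiberwise linear cochains $\alpha,\beta$,
\begin{equation}\label{eq:cup}
\langle\alpha\cup\beta\rangle(u,u')=\alpha(u)\beta(u')-(-1)^{|u||u'|}\alpha(u')\beta(u).
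\end{equation}
Here and below, a cochain is zero on elements of the wrong degree.

By a \emph{representation} of $X$ we mean a vector bundle on $X_0$ with smooth isomorphisms along $1$-simplices, compatible with $2$-simplices.

\begin{prop}\label{prop:ss}
Let $E$ be a higher VB over a simplicial manifold $X$, and assume that each $\dim H_i(\E_x)$ is locally constant in $x$. Then $H(\E)$ is naturally a graded representation of $X$. Let $\mathcal H^q_r$ be the representation consisting of graded skew-symmetric $L$-valued $r$-linear forms of degree $q$ on $H(\E)$. There is a natural first quadrant spectral sequence
\[
H^p(X;\mathcal H^q_r)\Longrightarrow H^{p+q}(C_r(E)).
\]
Its edge homomorphism to $H^0(X;\mathcal H^q_r)$ is restriction to the fibers, i.e.\ $B\mapsto\langle B\rangle$ when $r=2$.
\end{prop}

The proof is in Appendix \ref{app:ss}. The hypothesis is automatic when the base is discrete. So, for any higher VB, the proposition applies to the pull-back of $E$ along a simplex $x\colon\Delta^k\to X$, and to its restriction to a subcomplex $S\subseteq\Delta^k$. Put $Q(x,S)=C_1(x^*E|_S)$. An element of $Q^q(x,S)$ is a normalized family of linear maps $E_{x\alpha}\to L_x$, indexed by the $q$-simplices $\alpha$ of $S$. As $x$ varies in $X_k$, the $Q^q(x,S)$ form a vector bundle, namely the image of the normalizing projector.

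\begin{coroll}\label{cor:ss}
Let $E$ be any higher VB.
\begin{itemize}
\item[i)] A cocycle $B\in C_2^m(E)$ which is non-degenerate at $x$ is non-degenerate along the orbit of $x$.
\item[ii)] If $S\subseteq\Delta^k$ is contractible, the restriction $Q(x,\Delta^k)\to Q(x,S)$ is onto and has acyclic kernel.
\end{itemize}
\end{coroll}

\begin{proof}
For i), pull back along a $1$-simplex: the edge homomorphism takes values in invariant pairings. For ii), extension by zero gives surjectivity. Both spectral sequences are concentrated in $p=0$, where they reduce to the fiber at a vertex of $S$. So the restriction is a quasi-isomorphism.
\end{proof}

\subsection{Twisted Duals}

Fix $m\ge0$. For $x\in X_k$, let $E_x^\dag$ be the space of $m$-cocycles in $Q(x,\Delta^k)$, with structure maps given by restriction along maps of simplices. Morphisms $W\to E^\dag$ are the same as normalized bilinear cocycles $W_m\otimes E_m\to L_m$. For trivial $L$ this is the universal property defining the $m$-dual in \cite{Ro}, where existence is proved for VB $2$-groupoids. For a VB groupoid and $m=1$ we recover the twisted dual of \cite{MTV}. In particular, a cocycle $B\in C^m_2(E)$ defines
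\[
B^\flat\colon E\to E^\dag,\qquad B^\flat(z)(e)=B(z\alpha,e),\quad z\in E_x,\ e\in E_{x\alpha}.
\]

\begin{theo}\label{theo:dual}
Let $E$ be a higher VB.
\begin{itemize}
\item[i)] The $E^\dag_x$ form a simplicial vector bundle if and only if $b\colon\E_{m+1}\to\E_m$ has locally constant rank. This holds whenever $H_{m+1}(\E_x)=0$ for all $x$. In that case $E^\dag$ is a higher VB, and its horns of dimension $k>m$ have unique fillers over a given simplex of $X$.
\item[ii)] A cocycle $B\in C^m_2(E)$ is non-degenerate if and only if, for all $x$, $H_i(\E_x)=0$ for $i>m$ and $B^\flat$ is a quasi-isomorphism on the fiber at $x$.
\end{itemize}
\end{theo}

\begin{proof}
i) If a complex of vector bundles is exact at some term, the two adjacent differentials have locally constant rank. Indeed, their ranks are lower semicontinuous and have locally constant sum. This proves the second sentence.

Now take for $S$ a vertex of $\Delta^k$. By Corollary \ref{cor:ss}, $E_x^\dag$ is an extension of the kernel of $b^*\colon\Hom(\E_m,L)\to\Hom(\E_{m+1},L)$ at that vertex by the $m$-cocycles of an acyclic complex of vector bundles. The latter have locally constant dimension. As $E^\dag_x$ is the kernel of a vector bundle map, the first sentence follows.

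Next take $S=\Lambda^k_j$. A horn in $E^\dag$ over $x$ is an $m$-cocycle in $Q(x,S)$, and it extends by Corollary \ref{cor:ss}. Two extensions differ by the coboundary of an $(m-1)$-cochain vanishing on $S$. If $k>m$, such a cochain is zero.

ii) For $x\in X_0$, $E^\dag_{x,\bullet}$ is the mapping space of linear simplicial maps from $E_{x,\bullet}$ to the Eilenberg--MacLane object $K(L_x,m)$. For $i\ge0$, its $i$-th homology is therefore the $m$-th cohomology, with coefficients in $L_x$, of the normalized complex of $(\R\Delta^i/\R\partial\Delta^i)\otimes E_{x,\bullet}$. The shuffle map identifies this with $\Hom(H_{m-i}(\E_x),L_x)$, as in \cite{Ro}. By naturality of the shuffle map, $B^\flat$ induces $u\mapsto\langle B\rangle(u,-)$. So $B^\flat$ is a quasi-isomorphism exactly when the pairing is perfect for all $i\geq0$. Perfectness for all $i<0$ means that there is no homology above degree $m$.
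\end{proof}

\section{$m$-Shifted Contact Structures}\label{sec:contact}

In this section $X$ is a Lie $n$-groupoid, $n\le\infty$, $L\to X$ is a line bundle, and $m\ge0$. An \emph{$m$-shifted $1$-form} is a $\theta\in\Omega^1(X_m,L)$ with $\partial\theta=0$. Its \emph{gauge transforms} are the forms $\theta+\partial\beta$.

\subsection{$m$-Shifted Symplectic Atiyah Forms}\label{sec:atiyah}

Consider the total complex of the $\Omega_D^r(L_k)$ with $r\ge2$, with differential $\dd=\partial+(-1)^kd_D$.

\begin{definition}
An \emph{$m$-shifted symplectic Atiyah form} is a $\dd$-cocycle $\omega=\omega_m+\dots+\omega_0$, $\omega_k\in\Omega^{m+2-k}_D(L_k)$, such that $\omega_m\in C^m_2(DL)$ is non-degenerate. A \emph{gauge transformation} adds a coboundary of the same total complex.
\end{definition}

For $n=1$ and $m\le1$ this is the definition in \cite{MTV}.

\begin{prop}\label{prop:components}
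The map $(\theta,\kappa)\mapsto d_D\theta+\dd\kappa$ is a bijection from pairs consisting of an $m$-shifted $1$-form $\theta$ and an arbitrary $\kappa\in\bigoplus_{k<m}\Omega^{m+1-k}(X_k,L)$ onto $\dd$-cocycles of degree $m+2$. Two cocycles are gauge equivalent if and only if their forms $\theta$ are.
\end{prop}

\begin{proof}
On $\Omega_D^r(L_k)$ put $h=(-1)^k\iota_\I$ for $r\ge3$, and $h=0$ for $r=2$. Then $\dd h+h\dd$ is the identity for $r\ge3$, and it is $\operatorname{id}-d_D\iota_\I$ for $r=2$. It follows that $\omega\mapsto(\iota_\I\omega_m,h\omega)$ is an inverse. The map $\omega\mapsto\iota_\I\omega_m$ takes coboundaries to coboundaries. Conversely, $d_D\partial\beta=\dd d_D\beta$.
\end{proof}

\subsection{Morita Kernel}

Let $\mathcal C^q(\Delta^k;V)$ be the normalized simplicial cochains of $\Delta^k$ with coefficients in $V$, with differential $\delta$ and cocycles $\mathcal Z^q$. An $m$-shifted $1$-form $\theta$ assigns to each $v\in T_xX_k$ the cocycle $\theta[v]\in\mathcal Z^m(\Delta^k;L_x)$, $\alpha\mapsto\theta(v\alpha)$.

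\begin{definition}
For $m\ge1$, the \emph{Morita kernel} $\mk_\theta\to X$ is given, over $x\in X_k$, by
\[
\mk_{\theta,x}=\big\{(v,c)\in T_xX_k\oplus\mathcal C^{m-1}(\Delta^k;L_x):\ \delta c=\theta[v]\big\},
\]
with the structure maps of $TX$ on $v$, and restriction of cochains on $c$.
\end{definition}

Evaluating $c$ on the top simplex of $\Delta^{m-1}$ defines $\tau\in C^{m-1}_1(\mk_\theta)$. We regard forms on $X$ as cochains on $\mk_\theta$ via the projection to $TX$. By construction,
\begin{equation}\label{eq:tau}
\partial\tau=\theta .
\end{equation}

\begin{prop}
$\mk_\theta$ is a higher VB, and its total space is a Lie $\max(n,m-1)$-groupoid. Its fiber at $x\in X_0$ is
\begin{equation}\label{eq:K}
\K_x=\T_x\oplus L_x[m-1],\qquad b(v,\lambda)=(bv,\theta(v)).
\end{equation}
\end{prop}

\begin{proof}
Since $m\geq1$, every $m$-cocycle on $\Delta^k$ is a coboundary. So $\mk_{\theta,x}\to T_xX_k$ is onto, with kernel $\mathcal Z^{m-1}(\Delta^k;L_x)$, and $\mk_\theta$ is a simplicial vector bundle.

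The cochain complex of the pair $(\Delta^k,\Lambda^k_j)$ is an isomorphism $L_x\to L_x$ in degrees $k-1,k$. Hence, given $v$, a solution of $\delta c=\theta[v]$ on a horn extends to $\Delta^k$, uniquely if $k\ne m-1$. This gives the Kan conditions.

Finally, $\tau$ identifies the normalized complex of $\mathcal Z^{m-1}(\Delta^\bullet;L_x)$ with $L_x[m-1]$. So \eqref{eq:K} follows from \eqref{eq:tau}.
\end{proof}

For $m=0$ we take \eqref{eq:K} as the definition of $\K_x$.

\subsection{Morita Curvature}

\begin{definition}
For $m\ge1$, the \emph{Morita curvature} of $\theta$ is
\[
\mc_\theta=d^\nabla\theta+\eta\cup\tau\in C_2^m(\mk_\theta).
\]
\end{definition}

\begin{prop}
$\mc_\theta$ is a cocycle, and its class does not depend on $\nabla$. A gauge transformation induces an isomorphism of Morita kernels preserving this class. For a Morita map $f\colon Y\to X$, the natural map $\mk_{f^*\theta}\to\mk_\theta$ is a quasi-isomorphism on fibers, and it preserves the class as well.
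\end{prop}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:tau}, $\partial\mc_\theta=\eta\cup\theta-\eta\cup\theta=0$. Replacing $\nabla$ by $\nabla+\alpha$ adds
\[
\alpha\cup\theta+\partial\alpha\cup\tau=\partial(\alpha\cup\tau).
\]
The map $(v,c)\mapsto(v,c+\beta[v])$ is an isomorphism $\mk_\theta\to\mk_{\theta+\partial\beta}$. It pulls $\mc_{\theta+\partial\beta}$ back to
\[
\mc_\theta+d^\nabla\partial\beta+\eta\cup\beta=\mc_\theta+\partial d^\nabla\beta.
\]
The last claim follows from (M1), \eqref{eq:K} and the five lemma, using the connection $f^*\nabla$ on $Y$.
\end{proof}

By \eqref{eq:cup}, the pairing $R_x=\langle\mc_\theta\rangle$ is given on $u=(v,\lambda)$ and $u'=(v',\lambda')$ in $\K_x$ by
\begin{equation}\label{eq:R}
R_x(u,u')=\langle d^\nabla\theta\rangle(v,v')+\eta(v)\lambda'-(-1)^{|u||u'|}\eta(v')\lambda .
\end{equation}
For $m=0$ we take \eqref{eq:R} as the definition of $R_x$. The proof of Theorem \ref{theo:main} shows that it descends to homology in this case too.

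\begin{rem}
Let $X$ be the nerve of a Lie groupoid $G$, with source $d_0$. For $m=1$, the map $(v,c)\mapsto(v,-c(1))$ identifies $\mk_\theta$ with the VB groupoid $TG\oplus L$ of \cite{MTV}, and $\mc_\theta^\flat$ with their Morita curvature. For $m=0$, \eqref{eq:K} and \eqref{eq:R} are their kernel and curvature at $x$, up to signs.
\end{rem}

\subsection{Definition and Examples}

\begin{definition}
An \emph{$m$-shifted contact structure} on $L\to X$ is an $m$-shifted $1$-form such that $R_x$ is non-degenerate for all $x\in X_0$.
\end{definition}

\begin{theo}\label{theo:main}
For an $m$-shifted $1$-form $\theta$, the following are equivalent:
\begin{itemize}
\item[i)] $\theta$ is an $m$-shifted contact structure;
\item[ii)] $d_D\theta$ is an $m$-shifted symplectic Atiyah form;
\item[iii)] (when $m\ge1$) the fibers of $\mk_\theta$ have no homology above degree $m$, so that $\mk_\theta^\dag$ is a higher VB, and $\mc_\theta^\flat\colon\mk_\theta\to\mk_\theta^\dag$ is a quasi-isomorphism on all fibers.
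\end{itemize}
The map of Proposition \ref{prop:components} restricts to a bijection between pairs $(\theta,\kappa)$, with $\theta$ contact, and $m$-shifted symplectic Atiyah forms. It induces a bijection between gauge classes.
\end{theo}

For $m\ge n$ the first condition in iii) is automatic. For $m=n=1$ the second one says that $\mc_\theta^\flat$ is a VB Morita map \cite{dHO}.

\begin{proof}
The equivalence of i) and iii) is Theorem \ref{theo:dual}. For i) and ii) we compare mapping cones, as \cite{MTV} do in low degrees.

For a complex $C$ put $C^\vee_i=\Hom(C_{m-i},L_x)$, with $b^\vee\phi=-(-1)^i\phi\circ b$ for $\phi\in C_i^\vee$. Given a pairing $B$ of degree $m$ on $C$, consider $\bigoplus_i (C_{i-1}\oplus C_i^\vee)$ with the operator
\[
(u,\phi)\mapsto(-bu,\ B(u,-)+b^\vee\phi).
\]
This operator squares to zero exactly when $u\mapsto B(u,-)$ is a chain map. It is then acyclic exactly when $B$ is non-degenerate.

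By \eqref{eq:basic} and \eqref{eq:cup}, $(\sigma,f_\nabla)$ identifies $\D_x$ with $\T_x\oplus\R[0]$, in such a way that
\begin{equation}\label{eq:D}
\begin{gathered}
b(v,r)=(bv,-\eta(v)),\\
\langle d_D\theta\rangle\big((v,r),(v',r')\big)=\langle d^\nabla\theta\rangle(v,v')+r\theta(v')-r'\theta(v).
\end{gathered}
\end{equation}
The cones of $(\D_x,\langle d_D\theta\rangle)$ and of $(\K_x,R_x)$ have the same underlying graded space
\[
\T_x[1]\oplus\T_x^\vee\oplus\R[1]\oplus L_x[m].
\]
In the first cone, $\R$ comes from $\D_x$ and $L_x$ from $\D_x^\vee$. In the second, $L_x$ comes from $\K_x$ and $\R=\Hom(L_x,L_x)$ from $\K_x^\vee$. Inserting \eqref{eq:D} in the first, and \eqref{eq:K}, \eqref{eq:R} in the second, gives the same operator:
\[
(v,\phi,r,\lambda)\mapsto\Big(-bv,\ \ \langle d^\nabla\theta\rangle(v,-)+b^\vee\phi+r\theta+(-1)^m\lambda\eta,\ \ \eta(v),\ \ -\theta(v)\Big).
\]
This proves that i) and ii) are equivalent. The last two claims follow from Proposition \ref{prop:components}, because the leading term of $d_D\theta+\dd\kappa$ is $\partial$-cohomologous to $d_D\theta$.
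\end{proof}

\begin{theo}\label{theo:morita}
Let $f\colon Y\to X$ be a Morita map. An $m$-shifted $1$-form $\theta$ is contact if and only if $f^*\theta$ is. Pull-back is a bijection between gauge classes of $m$-shifted contact structures on $L$ and on $f^*L$.
\end{theo}

\begin{proof}
By (M1) and the five lemma, $f$ induces quasi-isomorphisms $\D_y\to\D_{f(y)}$, and they intertwine the pairings of $d_Df^*\theta$ and $d_D\theta$. The image of $f$ meets every orbit. So the first claim follows from Corollary \ref{cor:ss}\,i) and Theorem \ref{theo:main}. The second then follows from Lemma \ref{lem:descent}.
\end{proof}

We call \emph{contact Morita equivalence} the equivalence relation generated by isomorphisms, gauge transformations and pull-backs along Morita maps.

\begin{example}\label{ex:all}
Write $m=i+j$ with $i,j\ge0$, and let $L$ be the tautological line bundle over the nerve $N$ of $\R^\times$. Put
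\[
X_k=\big\{(g,q,p):\ g\in N_k,\ q\in\mathcal Z^i(\Delta^k;\R),\ p\in\mathcal Z^j(\Delta^k;L_g)\big\}.
\]
This is a Lie $\max(i,j,1)$-groupoid, and we pull $L$ back to it. Evaluation on top simplices gives cocycles $q\in C^\infty(X_i)$ and $p\in\Gamma(L_j)$. Let $\theta=dq\cup p$, so that $d_D\theta=-dq\cup d_Dp$.

The derivations which kill all sections pulled back from $N$ form a subcomplex $\R[i]\oplus L_x[j]$ of $\D_x$, on which $dq$ and $d_Dp$ are the two coordinates. The quotient is the fiber of $DL\to N$, an isomorphism $\R\to\R$. By \eqref{eq:cup}, $\theta$ is an $m$-shifted contact structure. It is not gauge equivalent to zero, since its pairing on homology is non-zero.
\end{example}

\section{The Range of the Shift}\label{sec:range}

\begin{theo}\label{theo:range}
Let $1\le n<\infty$. For every $0\le m\le2n$, some Lie $n$-groupoid carries an $m$-shifted contact structure which is not gauge equivalent to zero. Moreover, for every line bundle $L$ over a Lie $n$-groupoid $X$, the following hold.
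\begin{itemize}
\item[i)] For $m>2n$, $m$-shifted contact structures exist if and only if all the $\D_x$ are acyclic. They are then all gauge equivalent to zero.
\item[ii)] If a $2n$-shifted contact structure exists, then $H(\D_x)$ is concentrated in degree $n$ for all $x$. Under this condition $V=H_n(\D)$ is a representation of $X$, and $\theta\mapsto\langle d_D\theta\rangle$ is a bijection between gauge classes of $2n$-shifted contact structures and invariant, non-degenerate, $(-1)^{n+1}$-symmetric pairings $V\otimes V\to L_0$.
\end{itemize}
\end{theo}

\begin{proof}
The first claim is Example \ref{ex:all} with $i,j\le n$. The complex $\D_x$ lives in degrees $0,\dots,n$. If an $m$-shifted contact structure exists, Theorem \ref{theo:main} therefore forces $H_i(\D_x)=0$ unless $m-n\le i\le n$. This gives the necessary conditions in i) and ii).

Suppose that all the $\D_x$ are acyclic. Then every $m$-shifted $1$-form is contact. By Proposition \ref{prop:ss} the complex $\Omega_D^2(L_\bullet)$ is acyclic, and by \eqref{eq:split} so is $\Omega^1(X_\bullet,L)$. This proves i).

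Suppose that $H(\D_x)$ is concentrated in degree $n$. Its dimension is an Euler characteristic up to sign, hence locally constant. So Proposition \ref{prop:ss} applies, with $\mathcal H_r^q=0$ for $q\ne rn$. Since $2n<3n$, we get
\[
H^{2n}(\Omega_D^3(L_\bullet))=0,\qquad H^{2n}(\Omega^2_D(L_\bullet))\cong H^0(X;\mathcal H^{2n}_2).
\]
By \eqref{eq:split} with $r=3$, $H^{2n}(\Omega^2(X_\bullet,L))=0$. By \eqref{eq:split} with $r=2$, $d_D$ then induces an isomorphism
\[
H^{2n}(\Omega^1(X_\bullet,L))\cong H^{2n}(\Omega^2_D(L_\bullet)).
\]
So gauge classes of $2n$-shifted $1$-forms correspond bijectively to invariant $(-1)^{n+1}$-symmetric pairings. By Theorem \ref{theo:main}, the contact ones correspond to the non-degenerate pairings.
\end{proof}

\begin{coroll}\label{cor:stacks}
Let $G$ be a Lie groupoid with connected orbit space and let $m\ge2$. If $L\to G$ carries an $m$-shifted contact structure, then $G$ is transitive, and an isotropy group $H$ acts on $L$ by a character $\chi$ with $d\chi\neq0$. Conversely, assume this and put $\mathfrak k=\ker d\chi$.

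Gauge classes of $2$-shifted contact structures are in bijection with non-degenerate symmetric bilinear forms $B$ on $\mathfrak k$ such that
\[
B(\operatorname{Ad}_hu,\operatorname{Ad}_hu')=\chi(h)B(u,u'),\qquad h\in H.
\]
For $m\ge3$, contact structures exist if and only if $\mathfrak k=0$, and they are gauge trivial.
\end{coroll}

\begin{proof}
The space $H_0(\D_x)$ is paired with $H_m(\D_x)=0$, so it vanishes. Hence the anchor is onto, the orbits are open, and $G$ is transitive. By Theorem \ref{theo:morita} we may replace $G$ by $H$. Then $\D_x$ is $\pm d\chi\colon\operatorname{Lie}(H)\to\R$, and $H$ acts on $H_1(\D_x)=\mathfrak k$ by the adjoint action. Now apply Theorem \ref{theo:range}.
\end{proof}

Thus non-empty proper groupoids carry no contact structure of shift $m\ge2$. On the other hand, any non-degenerate symmetric form on $\R^d$ defines a $2$-shifted one on $H=\R^\times\ltimes\R^d$, with $\chi(t,v)=t^2$.

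\section{Prequantization}\label{sec:preq}

An \emph{$m$-shifted symplectic structure} $\omega$ on $X$, and its gauge transforms, are defined as in Section \ref{sec:atiyah}, with ordinary forms and $TX$ in place of Atiyah forms and $DL$ \cite{Ge,CZ}. It has a de Rham class in $H^{m+2}(\|X\|;\R)$, where $\|X\|$ is the fat realization. The values of this class on $H_{m+2}(\|X\|;\mathbb Z)$ form the \emph{period group} $\Per(\omega)\subseteq\R$. It is countable, because each $X_k$ has countable homology.

Let $\Gamma\subseteq\R$ be a countable subgroup, and let $\mathcal O_\Gamma$ be the sheaf of maps to $\R/\Gamma$ which locally lift to smooth functions. A smooth $\Gamma$-valued function is locally constant, so $d\colon\mathcal O_\Gamma\to\Omega^1$ is well defined.

\begin{definition}
A \emph{$\Gamma$-prequantization} of $\omega$ consists of a hypercover $\pi\colon Y\to X$ and cochains $g\in\mathcal O_\Gamma(Y_{m+1})$, $A\in\Omega^1(Y_m)$, such that $\partial g=0$, $\partial A=dg$, and $dA$ is gauge equivalent to $\pi^*\omega$. Its \emph{total space} is
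\[
P_k=\big\{(y,a)\in Y_k\times\mathcal C^m(\Delta^k;\R):\ \delta a\equiv g[y]\bmod\Gamma\big\},
\]
where $g[y](\alpha)=g(y\alpha)$.
\end{definition}

For $\Gamma=\mathbb Z$ this is the cocycle description of a circle bundle with connection when $m=0$ \cite{BW}, of the prequantum gerbes of \cite{BX,LGX} when $m=1$, and in general of the smooth analogue of the prequantizations in \cite{Sa}. Stacky quotients by period groups appear in the integration of Jacobi structures \cite{CrZ}. Contact structures on certain algebraic prequantum bundles with $m=0$ are constructed in \cite{Be}.

Evaluation on the top simplex defines a function on $P_m$, which we also call $a$.

\begin{theo}\label{theo:preq}
Let $\omega$ be an $m$-shifted symplectic structure on a Lie $n$-groupoid $X$.
\begin{itemize}
\item[i)] A $\Gamma$-prequantization exists if and only if $\Per(\omega)\subseteq\Gamma$. In that case $Y$ can be chosen to be a Lie $\max(n,m+1)$-groupoid.
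\item[ii)] For such a prequantization, $P$ is a Lie $\max(n,m+1)$-groupoid, and $\theta=A-da$ is an $m$-shifted contact structure on its trivial line bundle. Moreover, $d\theta$ is gauge equivalent to the pull-back of $\omega$.
\end{itemize}
In particular, taking $\Gamma=\Per(\omega)$, every shifted symplectic structure has a shifted contact prequantization.
\end{theo}

\begin{proof}
i) Let $F$ be the complex of sheaves $\mathcal O_\Gamma\to\Omega^1\to\Omega^2\to\cdots$. It resolves the constant sheaf $\R/\Gamma$. Comparing form degrees, $(g,A)$ is a prequantization if and only if
\[
\pi^*\omega=\dd\big(g+(-1)^mA+\beta\big)
\]
for some $\beta$ of form degree at least $2$. So we must decide when $\omega$ becomes a coboundary in $\operatorname{Tot}F(Y_\bullet)$.

Since $\R/\Gamma$ is divisible, the class of $\omega$ in
\[
\mathbb H^{m+2}(X;F)=\Hom\big(H_{m+2}(\|X\|;\mathbb Z),\R/\Gamma\big)
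\]
vanishes exactly when $\Per(\omega)\subseteq\Gamma$. By Lemma \ref{lem:descent}, this condition is necessary.

For sufficiency we follow Verdier's hypercovering argument, keeping track of degrees. Let $U\to X_k$ be the disjoint union of a countable open cover. Let $Y_l$ consist of an $x\in X_l$ together with a lift $u_\alpha\in U$ of $x\alpha$ for every $\alpha\colon[k]\to[l]$. Each $Y_l\to X_l$ is a local diffeomorphism, and $Y_k\to X_k$ factors through $U$. The map $Y_l\to Y(\partial\Delta^l)\times_{X(\partial\Delta^l)}X_l$ forgets the $u_\alpha$ with $\alpha$ onto, so $Y\to X$ is a hypercover. The corresponding map for a horn forgets nothing when $l>k+1$. So $Y$ is a Lie $\max(n,k+1)$-groupoid. We call this construction \emph{refining at level $k$}.

Choose an injective resolution $F\hookrightarrow I$ in non-negative degrees. By assumption $\omega=\dd u$, with $u\in\operatorname{Tot}^{m+1}I(X_\bullet)$, where cochains need not be normalized. The complex of sheaves $I/F$ is acyclic, and the image $\bar u=\bar u_0+\dots+\bar u_{m+1}$ of $u$ is a cocycle. Suppose that $\bar u_0,\dots,\bar u_{k-1}$ vanish, with $k\le m$. Then $\bar u_k$ is closed for the differential of $I/F$. So, on an open cover $U\to X_k$, it is $(-1)^k$ times the differential of the image of some $w\in I^{m-k}(U)$. Refining at level $k$ and subtracting $\dd w$ from $u$ kills $\bar u_k$.

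After the steps $k=0,\dots,m$, only $\bar u_{m+1}$ remains. It is a closed section of $(I/F)^0$, hence zero. Thus $u\in\operatorname{Tot}F(Y_\bullet)$, and $Y$ is a Lie $\max(n,m+1)$-groupoid. Finally, apply the normalizing projector to $u$.

ii) Let $\mathcal A_k$ be the group of those $a\in\mathcal C^m(\Delta^k;\R)$ for which $\delta a$ is $\Gamma$-valued. We make it a Lie group by declaring the countable index subgroup $\mathcal Z^m(\Delta^k;\R)$ to be open.

Locally on $Y_k$, lift $g[y]$ to a smooth family $\tilde g(y)$ of real cochains. Then $\delta\tilde g$ is $\Gamma$-valued, hence locally constant. After subtracting a constant $\Gamma$-valued cochain we may assume $\delta\tilde g=0$, so that $\tilde g=\delta a_0$ with $a_0$ smooth. Any two such local sections $a_0$ differ by a smooth map to $\mathcal A_k$. Therefore $P_k\to Y_k$ is a principal $\mathcal A_k$-bundle, with smooth equivariant structure maps.

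The homomorphisms $\mathcal A_k\to\mathcal A(\Lambda^k_j)$ are onto, as for any simplicial group, and hence are submersions. They are injective for $k>m+1$, because the horn then contains all $m$-simplices. It follows that $P$ is a Lie $\max(n,m+1)$-groupoid.

Since $\partial a\equiv g$ modulo $\Gamma$, we have $\partial\theta=dg-dg=0$. Also $d\theta=dA$. With the trivial connection $\eta=0$, so the pairing \eqref{eq:R} at $p=(y,a)\in P_0$ is the pull-back of $\langle dA\rangle$ along the projection $\K_p\to\T_y$.

The vertical part of the tangent complex of $P$ is $\R[m]$, and $\theta$ is $-\operatorname{id}$ on it. So $\K_p\to\T_y$ is onto, with acyclic kernel $\R[m]\to\R[m-1]$. The pairing $\langle dA\rangle$ is non-degenerate by (M1), because $dA$ is gauge equivalent to $\pi^*\omega$. Hence so is $R_p$.
\end{proof}

\begin{example}
Take the $+1$-shifted symplectic conjugation groupoid of $SU(2)\times SU(2)$ \cite{Xu}, for an invariant inner product whose two levels have irrational ratio. The periods of its Cartan $3$-form are dense. So no non-zero multiple of this structure is prequantized by a circle gerbe, on any presentation. Theorem \ref{theo:preq} prequantizes it by a $+1$-shifted contact Lie $2$-groupoid.
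\end{example}

\begin{rem}\label{rem:zeros}
Let $\theta$ be any $m$-shifted contact structure on a trivial line bundle. Then $\eta=0$, so by \eqref{eq:D} the class of $\I$ in $H_0(\D_x)$ is non-zero. Its pairing with $H_m(\D_x)$ is $\theta$. Hence $\theta$ is non-zero on $H_m(\T_x)$ for every $x$. For $m=n=1$, right translation then shows that $\theta$ vanishes nowhere. So allowing zeros cannot enlarge the class of structures prequantized by real valued forms.
\end{rem}

\section{Gray Stability}\label{sec:gray}

\begin{theo}\label{theo:gray}
Let $X$ be a Lie $n$-groupoid, $n\le\infty$, whose orbit space is compact and whose vertex maps $X_k\to X_0^{k+1}$ are proper. Let $\theta_t$ be a smooth family of $m$-shifted contact structures on $L\to X$, with $t$ in an open interval $J$. Then all the $\theta_t$ are contact Morita equivalent.

If $X_0$ is compact and $t_0\in J$, there is an isotopy $\Phi_t$ of automorphisms of $L\to X$ such that $\Phi_t^*\theta_t$ is gauge equivalent to $\theta_{t_0}$.
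\end{theo}

For $n=1$ the hypothesis says that $X$ is a proper groupoid with compact orbit space. The proof is Moser's argument. The new point is that Moser's equation, which we can solve only up to homotopy, has a solution commuting strictly with all faces and degeneracies. This is the next lemma, proved in Appendix \ref{app:lift}.

\begin{lemma}\label{lem:lift}
Let $E$ be a higher VB, and let $B\in C^m_2(E)$ be a non-degenerate cocycle. For every cocycle $\xi\in C_1^m(E)$, there are a smooth simplicial section $Z$ of $E$ and a $\beta\in C^{m-1}_1(E)$ such that $\iota_ZB+\partial\beta=\xi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:gray}]
Put $\omega_t=d_D\theta_t$. Apply Lemma \ref{lem:lift} to the pull-back of $DL$ to $X\times J$. We get smooth families of simplicial derivations $Z_t$ and Atiyah $1$-forms $\beta_t$ with
\[
\iota_{Z_t}\omega_t+\partial\beta_t=-\dot\theta_t .
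\]
The symbols of $Z_t$ are time dependent vector fields on the $X_k$, related by all structure maps. By properness, an integral curve in $X_k$ exists as long as those of its vertices do.

The projection to the orbit space is open, so some compact $\Sigma\subseteq X_0$ meets every orbit. Let $U\supseteq\Sigma$ be open and relatively compact, and fix $t_0\in J$. For $t$ near $t_0$, the flow $\phi_t$ from time $t_0$ is defined on $U$, and $\phi_t(U)\supseteq\Sigma$. Thus $\phi_t\colon X|_U\to X|_{\phi_t(U)}$ is an isomorphism, covered by the flow $\Phi_t$ of $Z_t$ on $L$. By (M2), both $\phi_t$ and the inclusion are Morita maps $X|_U\to X$.

On $X|_U$ we have
\[
\frac d{dt}\Phi_t^*\omega_t=\Phi_t^*d_D\big(\iota_{Z_t}\omega_t+\dot\theta_t\big)=-\partial\,\Phi_t^*d_D\beta_t .
\]
Integrating and contracting with $\I$ shows that $\Phi_t^*\theta_t-\theta_{t_0}$ is the coboundary of an $L$-valued $1$-form. So the contact Morita class of $\theta_t$ is locally constant in $t$, hence constant. If $X_0$ is compact, take $U=X_0$. The flow then exists for all $t\in J$.
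\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:ss}}\label{app:ss}

We use a linear version of Dress's construction of the Serre spectral sequence \cite{Dr}. For $x\in X_p$ and a finite simplicial set $S\to\Delta^p$, let $E_x(S)$ be the vector space of lifts of $S\to\Delta^p\to X$ to $E$. It is the kernel of a vector bundle map over $X_p$.

Suppose that $S$ is obtained from a vertex by filling finitely many horns. Then $\dim E_x(S)$ is locally constant. Indeed, filling a horn over $y\in X_k$ increases the dimension by $\dim E_y-\dim E_y(\Lambda^k_j)$, and $\Lambda^k_j$ is itself obtained from a vertex by filling horns of lower dimension, so induction applies. This covers $S=\Delta^p\times\Delta^q$, which is a simplicial cone.

We thus get a bisimplicial vector bundle $\mathcal E_{p,q}\to X_p$ with fibers $E_x(\Delta^p\times\Delta^q)$. Consider the unnormalized double complex
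\[
M^{p,q}=\Gamma\big(X_p,\wedge^r\mathcal E_{p,q}^*\otimes L_p\big).
\]

Fix $q$. A simplicial contraction of $\Delta^q$ shows that the inclusion of constant maps $E=\mathcal E_{\bullet,0}\to\mathcal E_{\bullet,q}$ is a simplicial homotopy equivalence, through smooth fiberwise linear maps and homotopies over $X$. These pass to $\wedge^r$ and to sections. So the projection $\operatorname{Tot}M\to M^{\bullet,0}$ is a quasi-isomorphism, and $\operatorname{Tot}M$ computes $H(C_r(E))$.

Fix $p$ and $x\in X_p$. Since $E\to X$ is a Kan fibration, evaluation at a vertex $x_i$ is a trivial fibration $\mathcal E_{p,\bullet}|_x\to E_{x_i,\bullet}$. For $p=1$, the two evaluations define the action on $H(\E)$, and $p=2$ gives compatibility with $2$-simplices. For a VB groupoid this is the usual action on the homology of the fibers.

In characteristic zero, the shuffle map identifies the homology of the $r$-th exterior power of a simplicial vector space with the graded exterior power of its homology. So $M^{p,\bullet}$ consists of the sections of a bounded below complex of vector bundles whose cohomology is the pull-back of $\mathcal H_r^\bullet$ along the zeroth vertex. This cohomology has locally constant rank, hence so do the differentials, and taking sections commutes with cohomology. The induced differential in $p$ is that of the representation $\mathcal H^q_r$. This gives the spectral sequence.

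Finally, restriction to the diagonals $\Delta^p\to\Delta^p\times\Delta^p$ is a map $\operatorname{diag}\mathcal E\to E$. By the Eilenberg--Zilber theorem it induces a cochain map $C_r(E)\to\operatorname{Tot}M$. Its component in $M^{\bullet,0}$ is the inclusion of the normalized cochains, and its component in $M^{0,\bullet}$ is restriction to the fibers. This identifies the edge homomorphism. \qed

\section{Proof of Lemma \ref{lem:lift}}\label{app:lift}

By Theorem \ref{theo:dual}, $E^\dag$ is a higher VB. Moreover, $B^\flat$ is a weak equivalence of simplicial sets, being a fiberwise weak equivalence between Kan fibrations over $X$. For $x\in X_k$ put $W_x=E_x\oplus Q^{m-1}(x,\Delta^k)$, and define
\[
\psi\colon W\to E^\dag,\qquad \psi(z,\beta)=B^\flat z+\partial\beta.
\]
Simplicial sections of $Q^{m-1}$ are the same as elements of $C^{m-1}_1(E)$, and $\xi$ is a simplicial section of $E^\dag$. So we must lift $\xi$ to a smooth simplicial section $w$ of $W$.

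\emph{Step 1: $\psi$ is a trivial fibration.} Extension by zero shows that $W\to E$ is a trivial fibration. Its zero section is therefore a weak equivalence, and so is $\psi$. Given a horn in $W$ and a filler of its image in $E^\dag$, extend $z$ and $\beta$ arbitrarily. The error is an $m$-cocycle vanishing on the horn. By Corollary \ref{cor:ss}\,ii), it is the coboundary of a cochain vanishing on the horn, which we use to correct $\beta$. Thus $\psi$ is also a Kan fibration.

\emph{Step 2: constant rank.} By Step 1, $\psi$ is onto in each degree. So $W'=\ker\psi$ is a simplicial vector bundle, and $W'\to X$ is a trivial fibration. Let $N_x\subseteq W'_x$ be the common kernel of the face maps. Extending over one face at a time gives
\[
\dim W'_x=\sum_\alpha\dim N_{x\alpha},
\]
where $\alpha$ runs over the injections into $[k]$. By induction on $k$, the $N_x$ form a vector bundle $N\to X_k$.

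\emph{Step 3: lifting.} Suppose that $w$ is defined in degrees below $k$, compatibly with faces and degeneracies. For $x\in X_k$, consider the $e\in W_x$ with $\psi(e)=\xi(x)$ and $d_ie=w(d_ix)$ for all $i$. By Step 1 they exist, and by Step 2 they form an affine bundle modeled on $N$. Choose a smooth section $w$ of it.

It remains to arrange $w\circ s_i=s_i\circ w$. Assume this holds for all indices $j<i$. The difference $u=s_i\circ w-w\circ s_i$ is a section of $N$ along the closed submanifold $s_iX_{k-1}$. By the simplicial identities it vanishes on $s_is_jX_{k-2}$ for $j<i$. The retraction $\rho=s_id_{i+1}$ of $X_k$ onto $s_iX_{k-1}$ maps $s_jX_{k-1}$ into $s_is_jX_{k-2}$ for $j<i$.

Using a partition of unity, choose a bundle map $\Psi\colon\rho^*N\to N$ which is the identity along $s_iX_{k-1}$. Replacing $w$ by $w+\Psi(u\circ\rho)$ gives compatibility with $s_i$, and does not change $w$ on $s_jX_{k-1}$ for $j<i$. Induction on $i$ and on $k$ completes the proof. \qed

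\end{document}
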